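\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ind}{\mathbf{1}}

\title{Ordering Rate and Zero-Error Capacity of\\ Permuting Channels with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the permuting channel, in which balls of $q$ colors pass through a box that holds $m$ of them, and an agent decides which ball leaves next. The ordering rate $\nu$ is the least exponential growth rate of the number of outputs that a fully informed agent can enforce. The zero-error capacity $\sC$ is the largest rate of communication that such an agent cannot disrupt. Both have been known for two colors since the work of Ahlswede and Kaspi (1987) and of Ahlswede, Ye and Zhang (1990), and both have remained open for general $q$. We prove that, for all $q$ and $m$,
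\[
\log\Big(1+\frac{q-2\sqrt q}{m}\Big)\le\nu\le\log\Big(1+\frac qm\Big).
\]
This determines $\nu$, which is also the zero-error list capacity, up to a factor $1-2/\sqrt q$, uniformly in the size of the box. We further show that $\sC$ is always within two bits, and within a factor of $13$, of $\log(1+q/m)$. For large boxes, $\sC$ is therefore of order $q/m$, whereas repetition coding achieves $(\log q)/m$ and the best earlier upper bound known to us is of order $(q/m)^{2/3}$. The exact values for a fixed $q\ge3$ are not determined.
\end{abstract}

\begin{IEEEkeywords}
Covering, creating order, list decoding, permuting jammer channel, trapdoor channel, zero-error capacity.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
A permuting channel is a buffer that forwards every symbol it receives, but not necessarily in the order of arrival. The symbols are pictured as balls of $q$ colors, and the buffer as a box with room for $m$ balls. At each step, one ball is released from the box and the next input ball takes its place. Blackwell's trapdoor channel \cite{Blackwell} is the case $q=m=2$ with the released ball chosen at random. In this paper, the ball is chosen by an agent who knows the whole input.

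Two classical problems concern such an agent. Ahlswede and Kaspi \cite{AK} regarded the agent as a jammer and asked for the zero-error capacity $\sC(q,m)$. Ahlswede, Ye and Zhang \cite{AYZ} regarded the agent as an organizer, whose aim is to make the set of possible outputs small. We write $\nu(q,m)$ for the best exponential growth rate of this set under complete knowledge of the past and the future. For two colors, both quantities equal $(\log 2)/m$ \cite{AK,AYZ}. The companion problem in which the agent is the sender was solved for all parameters by Kobayashi \cite{Kobayashi}. No such solution is available for the jammer or the organizer. Further special cases of the jammer problem appear in \cite{Piret,Chan}. We rely on the account in \cite{PCVW} for these two papers, and claim no improvement at the particular parameter values that they treat.

Even the order of magnitude has been unclear. Repeating every letter $m$ times gives a zero-error code \cite{AK}. In the other direction, the jammer may release balls uniformly at random, and Chen and Sakai \cite{ChenSakai} recently found the order of the capacity of the resulting channel. For $2\le q\le m$, these results give, in nats,
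\begin{equation}\label{eq:previous}
\frac{\log q}{m}\le\sC(q,m)\le 9.77\Big(\frac qm\Big)^{2/3}.
\end{equation}
We show that neither side has the right order in both parameters. The two problems are governed by the single function
\begin{equation}\label{eq:U}
U(q,m)\triangleq\log\Big(1+\frac qm\Big).
\end{equation}
Our main result is that $\nu(q,m)/U(q,m)\to1$ as $q\to\infty$, uniformly in $m$. This solves the large-alphabet form of the ordering problem for all box sizes at once. For the zero-error capacity we fall short of an asymptotic formula, but we show that it differs from $U$ by at most two bits and by at most a constant factor.

The proof of the main result rests on a counting observation. Call a group of balls of one color a \emph{batch}. A box with $m$ balls can supply exactly $m$ different batches, whatever its contents. An agent who releases a random batch, instead of a random ball, therefore makes the same number of choices per batch on every input. This leads to a Markov distribution on the outputs that gives the same lower bound on the probability of the output set of every input. The same count, applied to reversed words, yields an input distribution that nearly matches it.

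Several of our tools are standard. Bounding a capacity by means of a test distribution on the outputs goes back to Tops{\o}e \cite{Topsoe}, and a first-order Markov test distribution was used for the random trapdoor channel in \cite{HSPKS}. Jammers that release packets in batches were studied for timing channels by Giles and Hajek \cite{GilesHajek}. The passage from fractional to integral covers is as in \cite{Lovasz}, the link between covers and list decoding is due to Elias \cite{Elias}, and our zero-error codes come from a Gilbert-type argument \cite{Gilbert}.

Section~\ref{sec:model} fixes the notation and the model. Section~\ref{sec:dual} describes the duality and the batch weights, and summarizes the results. The bounds are stated in Section~\ref{sec:bounds} and specialized to three regimes in Section~\ref{sec:examples}. Section~\ref{sec:conclusion} concludes. The longer proofs are collected in the appendices.

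\section{Notation and Model Definition}\label{sec:model}

\subsection{Notation}
Logarithms are natural, so two bits equal $\log4$. We assume throughout that $q\ge2$ and $m\ge1$, and write $[q]=\{1,\dots,q\}$. The unit vectors of $\mathbb{Z}^q$ are $e_1,\dots,e_q$. Vectors are compared coordinatewise, and $|v|$ is the sum of the coordinates of a vector $v\ge0$. For a nonnegative function $w$ on words and a set $\cA$, we put $w(\cA)=\sum_{x\in\cA}w(x)$.

For $x\in[q]^n$, the vector $N_t(x)\in\mathbb{Z}^q$ counts the colors among the first $t$ letters, with $N_t(x)=N_n(x)$ for $t>n$. We call $N_n(x)$ the \emph{composition} of $x$. The reversal of $x$ is $\tilde x$. For $x,x'\in[q]^n$, let
\[
d_t(x,x')=\tfrac12\,\|N_t(x)-N_t(x')\|_1 .
\]
This is also the sum of the positive coordinates of $N_t(x)-N_t(x')$.

\subsection{The permuting channel}
The box is loaded with the first $m$ balls of the input. The agent then releases one ball at a time, and each released ball is replaced by the next input ball until the input is exhausted. Thus the first $t$ output balls must be among the first $t+m-1$ input balls, and there is no other restriction.

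\begin{definition}
A word $y\in[q]^n$ is an \emph{output} of $x\in[q]^n$ if
\begin{equation}\label{eq:output}
N_t(y)\le N_{t+m-1}(x),\qquad 1\le t\le n .
\end{equation}
The set of outputs of $x$ is $\cO(x)$, and $\cI(y)=\{x:y\in\cO(x)\}$. Two words are \emph{confusable} if they have a common output.
\end{definition}

Every output of $x$ has the composition of $x$, and $x\in\cO(x)$.

\begin{definition}[Ordering rate]
A \emph{cover} is a subset of $[q]^n$ that meets $\cO(x)$ for every $x\in[q]^n$. With $K_n$ the least size of a cover,
\[
\nu(q,m)=\lim_{n\to\infty}\frac1n\log K_n .
\]
\end{definition}

The limit exists because concatenating two covers gives a cover. An organizer who knows the past outputs, the box and the future inputs can keep the output inside any given cover: at each step, the organizer follows the first word of the cover that is still attainable.

\begin{definition}[Capacities]
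An \emph{$L$-list code} is a subset of $[q]^n$ with at most $L$ words in each set $\cI(y)$. With $M_{n,L}$ the largest size of such a code,
\[
\sC_L(q,m)=\limsup_{n\to\infty}\frac1n\log M_{n,L}.
\]
The \emph{zero-error capacity} is $\sC=\sC_1$, and the \emph{zero-error list capacity} is $\sup_L\sC_L$.
\end{definition}

The following lemma records the two properties of the channel that we need. It is proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
Let $x,x',y\in[q]^n$.
\begin{enumerate}
\item $y\in\cO(x)$ if and only if $\tilde x\in\cO(\tilde y)$.
\item $x$ and $x'$ are confusable if and only if $d_n(x,x')=0$ and $d_t(x,x')\le m-1$ for all $t\le n$.
\end{enumerate}
\end{lemma}

\begin{remark}
Other conventions at the two ends of the word give the same $\nu$ and $\sC$. Leaving the last $m-1$ balls in the box changes $K_n$ by a factor of at most $q^{m-1}$. If the box is also preloaded with $m-1$ known balls, the proof of Lemma~\ref{lem:basic} gives the same criterion for confusability without the condition $d_n=0$. This does not affect $\sC$, since a code loses only a polynomial factor when it is restricted to its most frequent composition.
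\end{remark}

\section{Main Result via Covering Duality}\label{sec:dual}
This section presents the dual bounds on $K_n$ and the weights to which we apply them.

\subsection{Dual bounds on the covering number}
By the minimax theorem,
\begin{equation}\label{eq:eta}
\eta_n\triangleq\max_Q\min_xQ(\cO(x))=\min_P\max_yP(\cI(y)),
\end{equation}
where $P$ and $Q$ range over distributions on $[q]^n$. This number determines $K_n$ up to a factor linear in $n$:
\begin{equation}\label{eq:cover}
\frac1{\eta_n}\le K_n\le\Big\lceil\frac{n\log q}{\eta_n}\Big\rceil .
\end{equation}
For the left inequality, note that the sets $\cI(y)$, with $y$ in a cover, exhaust $[q]^n$, and each has probability at most $\eta_n$ under an optimal $P$. For the right inequality, draw $K=\lceil n\log q/\eta_n\rceil$ words independently from an optimal $Q$. The expected number of sets $\cO(x)$ that are missed is at most $q^n(1-\eta_n)^K<1$. Hence
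\begin{equation}\label{eq:nueta}
\nu=\lim_{n\to\infty}\frac1n\log\frac1{\eta_n}.
\end{equation}
Any test distribution $Q$ thus bounds $\nu$ from above, and any input distribution $P$ bounds it from below.

\subsection{Batch weights}
A \emph{batch} is a pair $(c,j)$ with $c\in[q]$ and $j\ge1$. It stands for the word that consists of $j$ copies of $c$, and $j$ is its \emph{size}. A batch \emph{fits} in an integer vector $v\ge0$ if $je_c\le v$. For each color $c$ there are $v_c$ admissible sizes, so
\begin{equation}\label{eq:count}
\text{exactly $|v|$ batches fit in $v$.}
\end{equation}

A \emph{parsing} of a word is a sequence of batches whose concatenation is that word. Consecutive batches may have the same color. For $J\in\{1,2,\dots,\infty\}$ and $B>0$, define
\[
w_{J,B}(y)=\sum_{p}B^{-k(p)},
\]
where $p$ runs over the parsings of $y$ into batches of size at most $J$, and $k(p)$ is the number of batches in $p$. These weights are invariant under reversal of $y$.

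A parsing must cut between two different letters, and it may or may not cut between two equal ones. Therefore
\begin{equation}\label{eq:markov}
w_{\infty,m}(y)=\frac1m\prod_{t=2}^n\Big(\frac1m+\ind\{y_t=y_{t-1}\}\Big).
\end{equation}
After normalization, \eqref{eq:markov} is the Markov chain that repeats its last color with probability $(m+1)/(m+q)$ and moves to each other color with probability $1/(m+q)$.

\begin{lemma}[Weight of an output set]\label{lem:batch}
For every $n$, every $x\in[q]^n$ and every finite $J\ge1$,
\begin{align}
w_{\infty,m}(\cO(x))&\ge e^{-m},\label{eq:wlow}\\
w_{J,\,m+J-1}(\cO(x))&\le1 .\label{eq:wup}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:batch}. The point of the lemma is that neither bound depends on $x$ or on $n$, although the size of $\cO(x)$ ranges from one word to exponentially many.

\subsection{Summary of main results}
\begin{itemize}
\item Theorem~\ref{thm:order} determines the ordering rate up to a factor $1-2/\sqrt q$, for every box size.
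\item Theorem~\ref{thm:list} identifies the ordering rate with the zero-error list capacity.
\item Theorem~\ref{thm:zero} determines the zero-error capacity within two bits and within a factor of $13$, for all parameters.
\item Theorem~\ref{thm:large} narrows the gap for a fixed box and a large alphabet. It also shows that the identity $\sC=\nu$, valid for two colors, fails in general.
\end{itemize}

\section{Bounds for All Alphabets and Box Sizes}\label{sec:bounds}
We treat the ordering rate first, and then the two capacities.

\subsection{The ordering rate}
\begin{theorem}\label{thm:order}
For all $q\ge2$ and $m\ge1$,
\begin{equation}\label{eq:main}
\log\Big(1+\frac{q-2\sqrt q}{m}\Big)\le\nu(q,m)\le\log\Big(1+\frac qm\Big).
\end{equation}
Moreover, $\nu(q,m)\ge\log\lambda$ whenever $\lambda>1$ and an integer $J\ge1$ satisfy
\begin{equation}\label{eq:Jcond}
q\sum_{j=1}^J\lambda^{-j}\ge m+J-1 .
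\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:order}. For $0<\theta\le1$ and $\rho>0$, the quantity $\log(1+\theta\rho)$ is at least $\theta\log(1+\rho)$ and at least $\log(1+\rho)+\log\theta$. For $q\ge5$, Theorem~\ref{thm:order} therefore gives
\[
1-\frac2{\sqrt q}\le\frac{\nu}{U}\le1,\qquad
0\le U-\nu\le-\log\Big(1-\frac2{\sqrt q}\Big).
\]
Both the relative and the absolute error vanish as $q\to\infty$, however $m$ varies with $q$.

\subsection{List decoding}
The next theorem is the counterpart, for this channel, of the result of Elias for memoryless channels \cite{Elias}.

\begin{theorem}\label{thm:list}
For every $L\ge1$,
\[
\nu(q,m)-\frac{\log q}{L+1}\le\sC_L(q,m)\le\nu(q,m).
\]
In particular, the zero-error list capacity equals $\nu(q,m)$ and satisfies \eqref{eq:main}.
\end{theorem}

The proof is in Appendix~\ref{app:list}.

\subsection{The zero-error capacity}
For $L=1$ the lower bound of Theorem~\ref{thm:list} is too weak, and we count confusable pairs directly.

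\begin{theorem}\label{thm:zero}
For all $q\ge2$ and $m\ge1$, with $U=\log(1+q/m)$,
\[
\max\Big\{U-\log4,\ \frac U{13}\Big\}\le\sC(q,m)\le U .
\]
\end{theorem}

The proof is in Appendix~\ref{app:zero}. Theorem~\ref{thm:zero} gives the order of $\sC$ in all regimes, and it gives $\sC/U\to1$ whenever $q/m\to\infty$.

\section{Examples}\label{sec:examples}
We now examine three regimes of the parameters.

\subsection{A Large Box}
When $m$ is much larger than $q$, condition \eqref{eq:Jcond} gives a smaller error than \eqref{eq:main}.

\begin{corollary}\label{cor:box}
For fixed $q$, every limit point of $m\,\nu(q,m)$ as $m\to\infty$ lies in $[\,q-1-\log q,\ q\,]$, and every limit point of $m\,\sC(q,m)$ lies in $[\,q/13,\ q\,]$.
\end{corollary}

\begin{proof}
Since $mU\to q$, only the bound $q-1-\log q$ needs an argument. Fix $0<c<q-1-\log q$, and take $\lambda=e^{c/m}$ and $J=\lceil m(\log q)/c\rceil$. Then $\lambda^{-J}\le1/q$, so the left side of \eqref{eq:Jcond} is at least
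\[
\frac{q-1}{e^{c/m}-1}=(1+o(1))\,\frac mc\,(q-1).
\]
The right side is at most $(m/c)(c+\log q)$. Hence \eqref{eq:Jcond} holds for large $m$, and $m\nu\ge c$.
\end{proof}

The zero-error capacity of a large box thus grows linearly with the number of colors. Repetition coding, the left side of \eqref{eq:previous}, loses a factor of order $q/\log q$.

\subsection{Proportional Alphabet and Box}
If $q,m\to\infty$ with $q/m\to\rho\in(0,\infty)$, then Theorem~\ref{thm:order} gives the exact limit
\[
\nu(q,m)\to\log(1+\rho).
\]
For instance, at $q=m=10^4$ the ordering rate lies between $0.985$ and $1$ bit per ball, against $13.29$ bits for an unordered sequence. At the same point, the zero-error capacity is at least $1/13$ bit, while repetition coding achieves less than $0.0014$ bit.

\subsection{A Large Alphabet}
For fixed $m$ and $q\to\infty$, Theorem~\ref{thm:order} gives $\nu=\log(q/m)+o(1)$. The zero-error capacity can be located more precisely here than in Theorem~\ref{thm:zero}. Let $A_h$ be the symmetric tridiagonal matrix, indexed by $0,\dots,h$, with diagonal $1,3,\dots,2h+1$ and off-diagonal $1,2,\dots,h$. Let $\Lambda_h$ be its largest eigenvalue.

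\begin{theorem}\label{thm:large}
Fix $m\ge3$ and let $h=\lfloor(m-1)/2\rfloor$. As $q\to\infty$,
\[
\log\frac q{\Lambda_{m-1}}\le\sC(q,m)\le\log\frac q{\Lambda_h}+o(1).
\]
If $m=3$ or $m\ge5$, then $\Lambda_h>m$, so $\sC(q,m)<\nu(q,m)$ for all large $q$. As $m\to\infty$, we have $\Lambda_h/m\to2$ and $\Lambda_{m-1}/m\to4$.
\end{theorem}

The proof is in Appendix~\ref{app:large}. When first $q$ and then $m$ tend to infinity, unique decoding therefore costs between one and two bits per ball relative to list decoding.

\section{Conclusions}\label{sec:conclusion}
We showed that the ordering rate and the zero-error list capacity of the permuting channel are asymptotic to $\log(1+q/m)$ as the number of colors grows, uniformly in the size of the box. Both directions come from counting the batches that a box can supply. We also determined the zero-error capacity within two bits and within a constant factor for all parameters. Two questions remain open. One is the exact value of $\nu$ and $\sC$ for a fixed $q\ge3$. The other is the leading constant of $\sC$ when $q/m$ stays bounded. Theorem~\ref{thm:large} shows that a converse based only on the number of outputs cannot determine $\sC$ in general.

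\appendices

\section{Properties of the Channel --- Proof of Lemma~\ref{lem:basic}}\label{app:basic}
\begin{proof}
Put $s=m-1$.

1) Both statements imply that $x$ and $y$ have the same composition, so assume that they do. Then \eqref{eq:output} is automatic for $t\ge n-s$. For $1\le t\le n-s-1$, subtracting both sides of \eqref{eq:output} from the common composition turns it into
\[
N_{n-t-s}(\tilde x)\le N_{n-t}(\tilde y).
\]
As $t$ runs over $1,\dots,n-s-1$, so does $n-t-s$. These are exactly the nontrivial conditions for $\tilde x\in\cO(\tilde y)$.

2) Let $v_t$ be the coordinatewise minimum of $N_t(x)$ and $N_t(x')$. It is nondecreasing in $t$, and $|v_t|=t-d_t(x,x')$ for $t\le n$. A word $y$ is a common output if and only if $N_t(y)\le v_{t+s}$ for $1\le t\le n$.

If such a $y$ exists, then $|v_{t+s}|\ge t$ for $1\le t\le n$. Taking $t=n$ gives $d_n=0$, and taking $t=u-s$ gives $d_u\le s$ for $s<u\le n$. For $u\le s$ we have $d_u\le u\le s$ in any case.

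Conversely, the stated conditions give $|v_{t+s}|\ge t$ for $1\le t\le n$. Suppose that $y_1,\dots,y_{t-1}$ have been chosen with $N_{t-1}(y)\le v_{t+s-1}$. Then $v_{t+s}-N_{t-1}(y)$ is nonnegative and nonzero. Choosing $y_t$ in its support gives $N_t(y)\le v_{t+s}$, and induction produces a common output.
\end{proof}

\section{Batch Weights --- Proof of Lemma~\ref{lem:batch}}\label{app:batch}

\subsection{The lower bound}
\begin{proof}[Proof of \eqref{eq:wlow}]
We generate a parsed output of $x$ at random. Suppose that a word $z$ of length $t<n$ has been released, and that it satisfies \eqref{eq:output} up to time $t$. The contents of the box are
\[
v=N_{t+m}(x)-N_t(z)\ge0,\qquad |v|=\min\{m,n-t\}.
\]
Choose uniformly one of the $|v|$ batches $(c,j)$ that fit in $v$, as counted in \eqref{eq:count}, and append it to $z$. Then $t+j\le n$, and for $1\le i\le j$,
\[
N_t(z)+ie_c\le N_{t+m}(x)\le N_{t+i+m-1}(x).
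\]
So the longer word also satisfies \eqref{eq:output}, and the procedure ends with a parsing of a word in $\cO(x)$.

Consider a parsing with $k$ batches, which begin after $t_1<\dots<t_k$ letters. The probability that it is generated is at most
\[
\prod_{i=1}^k\frac1{\min\{m,n-t_i\}}
\le m^{-k}\prod_{r=1}^m\frac mr\le e^m\,m^{-k},
\]
because the numbers $n-t_i$ are distinct and $m^m/m!\le e^m$. Summing over all parsings of all words in $\cO(x)$ gives $1\le e^m\,w_{\infty,m}(\cO(x))$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of \eqref{eq:wup}]
Let $B=m+J-1$. Consider all parsings of words in $\cO(x)$ into batches of size at most $J$. Their initial segments form a rooted tree, whose leaves are the complete parsings.

Take a node that spells a word $z$ of length $t<n$, and a batch $(c,j)$ that leads to a child of this node. By \eqref{eq:output} at time $t+j$,
\[
N_t(z)+je_c\le N_{t+j+m-1}(x)\le N_{t+B}(x).
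\]
So $(c,j)$ fits in $v=N_{t+B}(x)-N_t(z)$. This vector is nonnegative, does not depend on $(c,j)$, and has $|v|\le B$. By \eqref{eq:count}, every node has at most $B$ children. Kraft's inequality now gives $\sum_pB^{-k(p)}\le1$, where the sum is over the leaves. This sum is $w_{J,B}(\cO(x))$.
\end{proof}

\section{Ordering Rate --- Proof of Theorem~\ref{thm:order}}\label{app:order}

\subsection{The test distribution}
Summing \eqref{eq:markov} over $y$ gives
\[
w_{\infty,m}([q]^n)=\frac qm\Big(1+\frac qm\Big)^{n-1}\le\Big(1+\frac qm\Big)^n .
\]
Let $Q$ be proportional to $w_{\infty,m}$. By \eqref{eq:wlow},
\[
Q(\cO(x))\ge e^{-m}\Big(1+\frac qm\Big)^{-n}\quad\text{for every }x .
\]
The upper bound in \eqref{eq:main} follows from \eqref{eq:eta} and \eqref{eq:nueta}.

\subsection{The input distribution}
Fix $J$, let $B=m+J-1$ and $w=w_{J,B}$, and put $Z_n=w([q]^n)$, with $Z_0=1$. By the first part of Lemma~\ref{lem:basic}, the reversal invariance of $w$, and \eqref{eq:wup},
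\[
w(\cI(y))=w(\cO(\tilde y))\le1\quad\text{for every }y .
\]
Taking $P=w/Z_n$ in \eqref{eq:eta} gives $\eta_n\le1/Z_n$.

All $Z_n$ are positive. Splitting off the first batch shows that
\[
Z_n=\frac qB\sum_{j=1}^JZ_{n-j},\qquad n\ge J .
\]
Let $\lambda$ satisfy \eqref{eq:Jcond}, and put $\gamma=\min_{0\le n<J}Z_n\lambda^{-n}>0$. By induction, $Z_n\ge\gamma\lambda^n$ for all $n$. Hence $\nu\ge\log\lambda$ by \eqref{eq:nueta}.

\subsection{Choice of the largest batch size}
For $q\le4$ the left side of \eqref{eq:main} is at most zero. For $q\ge5$, put $a=\sqrt q>2$ and
\[
J=\Big\lceil\frac ma\Big\rceil,\qquad\lambda=1+\frac{a(a-2)}m .
\]
Bernoulli's inequality gives $\lambda^J\ge1+J(\lambda-1)\ge a-1$. Therefore
\begin{align*}
q\sum_{j=1}^J\lambda^{-j}&=a^2\,\frac{1-\lambda^{-J}}{\lambda-1}
\ge a^2\cdot\frac{a-2}{a-1}\cdot\frac m{a(a-2)}\\
&=\frac{ma}{a-1}\ge m+\frac ma\ge m+J-1 .
\end{align*}
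So \eqref{eq:Jcond} holds, and $\log\lambda$ is the left side of \eqref{eq:main}. \hfill$\square$

\section{List Decoding --- Proof of Theorem~\ref{thm:list}}\label{app:list}
\begin{proof}
Every codeword has an output in a given cover, and each word of the cover is an output of at most $L$ codewords. Thus $M_{n,L}\le LK_n$, which gives the upper bound.

For the lower bound we may assume that $\nu>(\log q)/(L+1)$. Draw
\[
M=\big\lfloor q^{-n/(L+1)}/\eta_n\big\rfloor
\]
words independently from an optimal $P$ in \eqref{eq:eta}. The probability that some $\cI(y)$ receives more than $L$ of the draws is at most
\[
q^n\binom M{L+1}\eta_n^{L+1}\le\frac1{(L+1)!}<1 .
\]
Fix an outcome in which this does not happen. Since $x\in\cI(x)$, no word is drawn more than $L$ times. The distinct words therefore form an $L$-list code of size at least $M/L$, and \eqref{eq:nueta} completes the proof.
\end{proof}

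\section{Zero-Error Capacity --- Proof of Theorem~\ref{thm:zero}}\label{app:zero}
The upper bound follows from Theorems~\ref{thm:order} and~\ref{thm:list}. For $m=1$ the channel is noiseless, so $\sC=\log q$, which satisfies both lower bounds. For $m\ge2$ we use two lemmas.

\subsection{Counting confusable pairs}
\begin{lemma}\label{lem:pairs}
Let $s=m-1\ge1$ and $q\ge2s$. Then
\[
\sC(q,m)\ge\log\frac{q^2}\Gamma,\qquad\Gamma\triangleq4s(q-s)+q .
\]
\end{lemma}

\begin{proof}
Put $\theta=s/(q-s)\in(0,1]$. Let $S_t$ be the sum of $\theta^{d_t(x,x')}$ over the ordered pairs of words of length $t$ with $d_i(x,x')\le s$ for all $i\le t$. We have $S_0=1$, and we claim that $S_{t+1}\le\Gamma S_t$.

Fix such a pair. Let $\cA$ and $\cB$ be the sets of colors at which $N_t(x)-N_t(x')$ is positive and negative, respectively. Their sizes $a$ and $b$ are at most $d_t\le s$. Append a letter $u$ to $x$ and a letter $u'$ to $x'$. Then
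\[
d_{t+1}-d_t=\ind\{u\notin\cB\}-\ind\{u'\in\cA\},
\]
except when $u=u'\notin\cA\cup\cB$. In that case the right side is $1$ and the true increment is $0$. Consequently,
\begin{align*}
\sum_{u,u'}\theta^{d_{t+1}-d_t}
&=\big(b+(q-b)\theta\big)\Big(\frac a\theta+q-a\Big)\\
&\quad+(q-a-b)(1-\theta)\\
&\le\big(s+(q-s)\theta\big)\Big(\frac s\theta+q-s\Big)+q=\Gamma .
\end{align*}
The inequality holds because $\theta\le1$ makes the two factors nondecreasing in $b$ and $a$. This proves the claim.

By Lemma~\ref{lem:basic}, each ordered confusable pair of length $n$, including each pair $(x,x)$, contributes $1$ to $S_n$. So there are at most $\Gamma^n$ such pairs. By Tur\'an's theorem \cite{AlonSpencer}, a graph with $V$ vertices and average degree $\bar d$ has an independent set of size at least $V/(\bar d+1)$. The confusability graph has $V=q^n$ and $\bar d+1\le\Gamma^n/q^n$, so $M_{n,1}\ge(q^2/\Gamma)^n$.
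\end{proof}

\begin{lemma}\label{lem:scale}
If $r$ and $m'$ are positive integers with $m\le rm'$, then $\sC(q,m)\ge\sC(q,m')/r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, two words of a zero-error code for box size $m'$ have different compositions or satisfy $d_t\ge m'$ for some $t$. Repeat every letter $r$ times. The compositions then remain different, or $d_{rt}\ge rm'\ge m$. So the new words form a zero-error code for box size $m$.
\end{proof}

\subsection{The additive gap}
If $q\le3m$, then $U\le\log4$ and there is nothing to prove. If $q>3m$, then Lemma~\ref{lem:pairs} applies, and
\[
\Gamma=4m(q-m)-(3q-8m+4)\le4m(q-m).
\]
Hence
\[
\sC\ge\log\frac{q^2}{4m(q-m)}\ge\log\frac{q+m}{4m}=U-\log4 .
\]

\subsection{The multiplicative gap}
Put $\rho=q/m$. If $\rho\ge4$, then $U\ge\log5>\frac{13}{12}\log4$, so $U-\log4\ge U/13$.

Now let $\rho<4$, and put $m'=\lceil q/9\rceil$. We first check that $\sC(q,m')\ge\log2$. If $q\le9$, then $m'=1$ and $\sC(q,1)=\log q$. If $q\ge10$, apply Lemma~\ref{lem:pairs} with $s=m'-1\in[1,q/9]$, for which
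\[
\Gamma\le\frac{32}{81}q^2+\frac{q^2}{10}<\frac{q^2}2 .
\]

Next apply Lemma~\ref{lem:scale} with $r=\lceil m/m'\rceil\le1+9/\rho$. It gives
\[
\sC(q,m)\ge\frac{\rho\log2}{\rho+9}\ge\frac{\log2}9\cdot\frac\rho{\sqrt{1+\rho}}\ge\frac{\log2}9\,U .
\]
Here we used $\rho+9\le9\sqrt{1+\rho}$, valid for $\rho\le63$, and $\log(1+\rho)\le\rho/\sqrt{1+\rho}$. Since $9/\log2<13$, the proof is complete. \hfill$\square$

\section{Large Alphabets --- Proof of Theorem~\ref{thm:large}}\label{app:large}

\subsection{Permutations with few crossings}
For a permutation $\pi$ of $\{1,\dots,n\}$, let $k_t(\pi)$ be the number of $i\le t$ with $\pi(i)>t$. It also equals the number of $i\le t$ with $\pi^{-1}(i)>t$. Let $V_n(h)$ be the number of permutations with $k_t\le h$ for all $t$.

We count these by the classical encoding of permutations as weighted lattice paths \cite{FZ}. Scan the positions from left to right, and let $k=k_{t-1}$. At position $t$ there are four cases.
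\begin{itemize}
\item $\pi(t)=t$. There is one choice, and $k_t=k$.
\item $\pi(t)>t$ and $\pi^{-1}(t)>t$. Both values are chosen later, and $k_t=k+1$.
\item Exactly one of $\pi(t)$ and $\pi^{-1}(t)$ is less than $t$. There are $2k$ choices, and $k_t=k$.
\item Both are less than $t$. There are $k^2$ choices, and $k_t=k-1$.
\end{itemize}
In a path from $0$ to $0$, the steps from $k$ to $k-1$ are as many as those from $k-1$ to $k$. The weight $k^2$ can therefore be shared between them, which gives $V_n(h)=(A_h^n)_{00}$. The matrix $A_h$ is symmetric, nonnegative and primitive. By the Perron--Frobenius theorem,
\begin{equation}\label{eq:V}
V_n(h)\le\Lambda_h^n,\qquad V_n(h)^{1/n}\to\Lambda_h .
\end{equation}

\subsection{The lower bound}
Let $x'$ be confusable with $x$. For each color, match its occurrences in $x'$ with its occurrences in $x$ in increasing order. This gives a permutation $\pi$ with $x'_i=x_{\pi(i)}$ and $k_t(\pi)=d_t(x,x')\le m-1$. Hence at most $V_n(m-1)$ words, including $x$ itself, are confusable with $x$. By \eqref{eq:V}, greedy selection yields a zero-error code with at least $(q/\Lambda_{m-1})^n$ words.

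\subsection{The upper bound}
Fix a block length $\ell$. For $y\in[q]^\ell$, let $\cT(y)$ be the set of words $x$ with the composition of $y$ and with $d_t(x,y)\le h$ for all $t$. Put $\phi(y)=1/V_\ell(h)$ if the letters of $y$ are distinct, and $\phi(y)=1$ otherwise. Then
\begin{equation}\label{eq:phi}
\sum_{y:\,x\in\cT(y)}\phi(y)\ge1\quad\text{for every }x\in[q]^\ell .
\end{equation}
Indeed, if the letters of $x$ are distinct, the sum has exactly $V_\ell(h)$ terms. Otherwise the term $y=x$ suffices.

Any two words in a product $\cT(y^{(1)})\times\dots\times\cT(y^{(k)})$ have the same composition. By the triangle inequality, they satisfy $d_t\le2h\le m-1$ for all $t$. So they are confusable, and the product contains at most one word of a zero-error code. Multiplying \eqref{eq:phi} over the $k$ blocks of a codeword, and summing over the codewords, gives
\[
M_{k\ell,1}\le\phi([q]^\ell)^k\le\Big(\frac{q^\ell}{V_\ell(h)}+\ell^2q^{\ell-1}\Big)^k .
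\]
Appending a fixed letter to all codewords shows that $M_{n,1}$ is nondecreasing in $n$. Therefore
\[
\limsup_{q\to\infty}\big(\sC(q,m)-\log q\big)\le-\frac1\ell\log V_\ell(h).
\]
Letting $\ell\to\infty$ and using \eqref{eq:V} proves the upper bound.

\subsection{Estimates of the eigenvalues}
The lower right $2\times2$ block of $A_h$ has the eigenvalue $2h+\sqrt{h^2+1}$, so $\Lambda_h$ is at least this large. For $m=3$ this gives $\Lambda_1\ge2+\sqrt2>3$. For $m\ge5$ we have $h\ge2$, and it gives $\Lambda_h>2h+2\ge m$. Since $\nu=\log(q/m)+o(1)$, it follows in both cases that $\sC<\nu$ for large $q$.

Finally, the row sums of $A_h$ are at most $4h+2$. The Rayleigh quotient of the indicator vector of the last $k$ coordinates is at least $(4-2/k)(h-k)$. Taking $k=\lceil\sqrt h\,\rceil$ shows that $\Lambda_h/h\to4$, which gives the two stated limits. \hfill$\square$

\begin{thebibliography}{99}
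\bibitem{Blackwell} D.~Blackwell, ``Information theory,'' in \emph{Modern Mathematics for the Engineer: Second Series}. New York: McGraw-Hill, 1961.

\bibitem{AK} R.~Ahlswede and A.~H.~Kaspi, ``Optimal coding strategies for certain permuting channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~3, pp.~310--314, 1987.

\bibitem{AYZ} R.~Ahlswede, J.-P.~Ye, and Z.~Zhang, ``Creating order in sequence spaces with simple machines,'' \emph{Inf. Comput.}, vol.~89, no.~1, pp.~47--94, 1990.

\bibitem{Kobayashi} K.~Kobayashi, ``Combinatorial structure and capacity of the permuting relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~6, pp.~813--826, 1987.

\bibitem{Piret} P.~Piret, ``Two results on the permuting mailbox channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~4, pp.~888--892, 1989.

\bibitem{Chan} W.~K.~Chan, ``Coding strategies for the permuting jammer channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1993.

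\bibitem{PCVW} H.~Permuter, P.~Cuff, B.~Van~Roy, and T.~Weissman, ``Capacity of the trapdoor channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, pp.~3150--3165, 2008.

\bibitem{ChenSakai} J.~Chen and Y.~Sakai, ``The asymptotic capacity of the grabbag channel with and without feedback,'' arXiv:2611.24700, 2026.

\bibitem{Topsoe} F.~Tops{\o}e, ``An information theoretical identity and a problem involving capacity,'' \emph{Studia Sci. Math. Hungar.}, vol.~2, pp.~291--292, 1967.

\bibitem{HSPKS} B.~Huleihel, O.~Sabag, H.~H.~Permuter, N.~Kashyap, and S.~Shamai, ``Computable upper bounds on the capacity of finite-state channels,'' arXiv:1911.02113, 2019.

\bibitem{GilesHajek} J.~Giles and B.~Hajek, ``An information-theoretic and game-theoretic study of timing channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~9, pp.~2455--2477, 2002.

\bibitem{Lovasz} L.~Lov\'asz, ``On the ratio of optimal integral and fractional covers,'' \emph{Discrete Math.}, vol.~13, no.~4, pp.~383--390, 1975.

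\bibitem{Elias} P.~Elias, ``Zero error capacity under list decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~5, pp.~1070--1074, 1988.

\bibitem{Gilbert} E.~N.~Gilbert, ``A comparison of signalling alphabets,'' \emph{Bell Syst. Tech. J.}, vol.~31, no.~3, pp.~504--522, 1952.

\bibitem{AlonSpencer} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th~ed. Hoboken, NJ: Wiley, 2016.

\bibitem{FZ} D.~Foata and D.~Zeilberger, ``Denert's permutation statistic is indeed Euler--Mahonian,'' \emph{Stud. Appl. Math.}, vol.~83, no.~1, pp.~31--59, 1990.
\end{thebibliography}
\end{document}
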